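\documentclass[12pt]{article}
\usepackage[a4paper,total={7in,8.7in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\E{\mathbb{E}}\def\PP{\mathbb{P}}\def\N{\mathbb{N}}\def\R{\mathbb{R}}
\def\bn{\mathbf{n}}\def\bm{\mathbf{m}}\def\one{\mathbf{1}}\def\ind{\mathbb{I}}
\def\cC{\mathcal{C}}\def\cB{\mathcal{B}}\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}\def\cL{\mathcal{L}}

\title{\bf Multivariate Gibbs-Type Priors\\ and the Limits of Tractable Borrowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a single population, Gibbs-type priors combine infinitely many species with a
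prediction rule driven by a few counts. No counterpart is known for several
populations that share infinitely many species in different proportions. We prove
that none exists. Suppose that predictions about unseen species depend only on the
complete frequency spectrum of each group, the counts of all rare species, and the
numbers of ties within and across groups up to some fixed order. Then all but
finitely many shared species have proportional weights. We also identify the models
that remain. The probability of a new species ignores how observations are split
between two abundant shared species exactly when the shared part of the model is a
common Gibbs-type process or a pair of independent finite Dirichlet vectors,
provided three species can be shared. For any number of groups, the positive
partition functions of Gibbs product form are exactly those of nested Gibbs-type
processes and of finite Dirichlet vectors. This is a multivariate Gnedin--Pitman
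theorem. The known defects of additive and nested models are thus consequences of
the simplicity of their predictions.
\end{abstract}

\section{Introduction}

For exchangeable observations, choosing a prior is the same as choosing a
prediction rule. A classical way to make the choice, due to W.~E.~Johnson
\citep[see][]{zabell}, is to declare which features of the data the predictions may
use and then to find all priors that comply. Among the species sampling processes
of \citet{pitman}, this leads to the Gibbs-type priors of \citet{gp}, which include
the Dirichlet and Pitman--Yor processes. Their partition probabilities have product
form, and their probability of a new species depends only on the sample size and
the number of distinct species \citep{deblasi,bacallado}. They allow infinitely
many species and yield explicit estimators of what further sampling will reveal
\citep{lmp}. See \citet{lpz} for a recent review.

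When the data come from several related populations, exchangeability is replaced by
partial exchangeability, and the prior is placed on a vector $(P_1,\ldots,P_J)$ of
random probabilities. The main constructions are additive \citep{muller},
hierarchical \citep{teh,clop} and nested \citep{rodriguez}. \citet{flpr} unify them
as multivariate species sampling processes (mSSPs), each described by a partially
exchangeable partition probability function (pEPPF). They observe that simple
prediction rules seem to be confined to essentially univariate cases. Indeed, every
familiar construction gives something up. Hierarchical processes need latent
variables for prediction. Additive processes force the shared species to have
proportional frequencies, which \citet{flpr} identify as a source of poor
performance in species discovery. In a nested process, a single tie across two
groups makes their distributions identical \citep{cdlpr}. The vector of finite
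Dirichlet processes of \citet{colombi1,colombi2} has a closed-form pEPPF and
neither of the last two defects, but it has finitely many species.

This raises two questions. (a) Is there a multivariate analogue of the Pitman--Yor
process, with infinitely many shared species, different proportions in different
groups, and predictions based on a few summaries of the data? (b) What are all the
multivariate Gibbs-type priors?

We answer both. The answer to (a) is negative, even for summaries far richer than
the numbers of distinct and shared species (Theorem~\ref{thm:no}). The obstruction
has no univariate counterpart: such summaries force the weights in two groups to be
either proportional or, in an algebraic sense, unrelated, and unrelated weights
cannot be summable over infinitely many shared species. Two stronger postulates then
give exact characterizations. The first selects additive processes and processes
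with a finite Dirichlet shared part (Theorem~\ref{thm:add}). The second answers (b)
for any number of groups, among models that exclude no finite sample
(Theorem~\ref{thm:gibbs}). Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering\small
\caption{What the prediction of new species may use, and what this implies.}\label{tab}
\begin{tabular}{p{7.1cm}p{7.1cm}l}
\toprule
Information used & Structure of the process & Result\\
\midrule
Frequency spectra, rare species, ties up to a fixed order &
All but finitely many shared weights are proportional & Theorem~\ref{thm:no}\\[3pt]
Everything except the split between two abundant shared species &
Shared part is common and Gibbs-type, or finite and Dirichlet & Theorem~\ref{thm:add}\\[3pt]
Sample sizes and presence--absence counts &
Nested Gibbs-type process, or finite Dirichlet vector & Theorem~\ref{thm:gibbs}\\[3pt]
Sample sizes and number of species &
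One Gibbs-type process, or finite Dirichlet vector with common support & Corollary~\ref{cor}\\
\bottomrule
\end{tabular}
\end{table}

The closest earlier results are the one-population characterizations of \citet{gp},
\citet{deblasi} and \citet{bacallado}. The last paper also treats hierarchical
priors, through the latent variables of the hierarchy, whereas our postulates
involve only observed counts. We use the description of extreme Gibbs partitions in
\citet{gp}, and we adapt their argument that the addition rule makes ratios of
weights affine. The independence argument behind Theorem~\ref{thm:add} follows the
tradition of characterizing the Dirichlet law by neutrality \citep{darroch}. Its
alternative between identical and independent coordinates parallels the
multivariate Lukacs theorem of \citet{bobecka}.

Section~\ref{sec:suff} defines sufficiency for discovery. Sections~\ref{sec:no},
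\ref{sec:add} and \ref{sec:gibbs} present the three theorems, and
Section~\ref{sec:end} discusses what remains open. Background material and all
proofs are in the Supplementary Material.

\section{Predictive structure and sufficient statistics}\label{sec:suff}

\subsection{Processes and partition functions}

Write $[J]=\{1,\ldots,J\}$. As in \citet{flpr}, an mSSP is a vector
\[
P_j=\sum_{h\ge1}\pi_{j,h}\delta_{\theta_h}+\Big(1-\sum_{h\ge1}\pi_{j,h}\Big)P_0,
\qquad j\in[J].
\]
Here $P_0$ is a fixed non-atomic probability, each $(\pi_{j,h})_h$ is a random
sub-probability sequence, and the $\theta_h$ are i.i.d.\ from $P_0$ and independent
of the weights. We call $P_j$ \emph{proper} if its weights sum to one. Given the
process, the observations are independent and those in group $j$ have law $P_j$.

Put $\pi_h=(\pi_{1,h},\ldots,\pi_{J,h})$. Operations and inequalities between
vectors are coordinatewise. We write $e_j$ for the unit vectors,
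$\one=(1,\ldots,1)$, $|a|=\sum_ja_j$ and $x^a=\prod_jx_j^{a_j}$, and $(x)_k$ is the
rising factorial.

An observed species has a \emph{count vector} $a\in\N_0^J\setminus\{0\}$, which
lists its frequencies in the groups. Its \emph{support} is $\{j:a_j>0\}$. A sample
with $D$ species gives a \emph{table} $\bn=(n_1,\ldots,n_D)$ of count vectors
$n_d=(n_{1,d},\ldots,n_{J,d})$, whose order is irrelevant. The sample sizes are
$I=\sum_dn_d$, and some of them may be zero. Expressions such as $(\bn,\bm)$ and
$(a,b,\bm)$ denote concatenation.

The pEPPF $p(\bn)$ is the probability of any one partition of the observations that
has table $\bn$, with $p(\emptyset)=1$. Together with $P_0$, it determines the law
of the process. If $\bn^{j,d}$ is $\bn$ with $n_d$ replaced by $n_d+e_j$, then
\begin{equation}\label{eq:add}
p(\bn)=p(\bn,e_j)+\sum_{d=1}^Dp(\bn^{j,d}),\qquad j\in[J].
\end{equation}
Moreover, if $|n_d|\ge2$ for every $d$, then
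\begin{equation}\label{eq:mom}
p(\bn)=\E\sum_{h_1,\ldots,h_D\text{ distinct}}\ \prod_{d=1}^D\pi_{h_d}^{n_d}.
\end{equation}
We call $p$ \emph{positive} if $p(\bn)>0$ for all tables.

\subsection{Sufficiency for discovery}

Suppose that $p(\bn)>0$ and that $\ell\in\N_0^J$ further observations are to be
collected. The \emph{discovery probability} $f_{j,\ell}(\bn)$ is the conditional
probability, given $\bn$, that the following draw from group $j$ differs from all
earlier observations in all groups. Sums of these quantities give the Bayesian
estimates of the number of new species in an additional sample. By
inclusion--exclusion,
\begin{equation}\label{eq:disc}
f_{j,\ell}(\bn)=\sum_{0\le i\le\ell}(-1)^{|i|}\prod_{k=1}^J\binom{\ell_k}{i_k}\,
\frac{p(\bn,i+e_j)}{p(\bn)}.
\end{equation}
The \emph{one-step} discovery probability is
$f_j(\bn)=f_{j,0}(\bn)=p(\bn,e_j)/p(\bn)$.

\begin{definition}
A statistic $T$ is \emph{additive} if $T(\bn)=\sum_dt(n_d)$ for a function $t$ with
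values in an abelian group. It is \emph{sufficient for discovery} if every
$f_{j,\ell}(\bn)$ depends on $\bn$ only through $T(\bn)$.
\end{definition}

\noindent Here and below, conditions on predictions refer only to tables of positive
probability. Sufficiency for discovery covers the two usual meanings of a
closed-form model.

\begin{proposition}\label{prop}
For an mSSP and an additive statistic $T$, consider the following conditions.
\begin{enumerate}[(i)]
\item $p(\bn)=V(T(\bn))\prod_dW(n_d)$ for some functions $V\ge0$ and $W>0$.
\item For each $j$, the probability that the next draw from group $j$ is new depends
only on $T(\bn)$, and the probability that it is species $d$ depends only on
$T(\bn)$ and $n_d$.
\item $T$ is sufficient for discovery.
\end{enumerate}
Then {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}. If $p$ is positive, the
three conditions are equivalent.
\end{proposition}

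\noindent Condition (ii) describes a generalized Chinese restaurant process that
only needs the running totals $T$ and the counts of the species being considered.

\section{Infinitely many shared species}\label{sec:no}

In this section and the next we take $J=2$. Since mSSPs are closed under
marginalization, the results apply to any pair of groups in a larger model. Let
\[
\cH=\{h:\pi_{1,h}\pi_{2,h}>0\},\qquad M=|\cH|\in\N_0\cup\{\infty\}
\]
be the set and the number of \emph{shared} species in the two populations.

\begin{definition}
For integers $r,q\ge1$, the additive statistic $T_{r,q}$ consists of:
\begin{enumerate}[(a)]
\item the two frequency spectra, that is, the numbers $\#\{d:n_{j,d}=k\}$ for
$j=1,2$ and all $k\ge1$;
\item the numbers $\#\{d:n_d=a\}$ for all count vectors $a$ with $\min(a_1,a_2)<r$;
\item the tie counts $\sum_d\binom{n_{1,d}}{i}\binom{n_{2,d}}{k}$ for all $i,k\ge0$
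with $i+k\le q$.
\end{enumerate}
\end{definition}

\noindent This statistic is infinite-dimensional. It contains every label-free
feature of each sample taken separately, and the exact joint counts of every species
that is rare in either group. It determines the sample sizes, the numbers of
distinct and shared species and the Good--Turing estimators. For $q\ge2$ it also
determines the empirical tie probabilities within and across groups, whose
population versions govern the correlation of an mSSP \citep{flpr}.

\begin{theorem}\label{thm:no}
Let $(P_1,P_2)$ be any mSSP for which $T_{r,q}$ is sufficient for discovery, for
some $r$ and $q$. Then, almost surely, the ratio $\pi_{1,h}/\pi_{2,h}$ takes the
same value for all but finitely many $h\in\cH$.
\end{theorem}

\noindent The theorem assumes neither positivity nor properness, and the law of the
weights is arbitrary. A model whose predictions rest on these summaries either
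shares finitely many species, or gives essentially the same relative frequencies to
the shared species in both groups. By Proposition~\ref{prop}, this applies to every
pEPPF of the form $V(T_{r,q}(\bn))\prod_dW(n_d)$. Since the conclusion holds almost
surely, it also holds when sufficiency is only assumed conditionally on random
hyperparameters.

\begin{example}[Hierarchical processes]
In the hierarchical Dirichlet process, given the top-level measure, the weights of
$P_1$ and $P_2$ are normalized independent gamma variables. Hence $M=\infty$ and the
ratios $\pi_{1,h}/\pi_{2,h}$ are all distinct. No $T_{r,q}$ is sufficient for this
process, nor for any other prior under which infinitely many distinct ratios occur
with positive probability.
\end{example}

\begin{example}[Borrowing through ties]
The vector of finite Dirichlet processes has pEPPF
$V(I,D)\prod_{j,d}(\gamma_j)_{n_{j,d}}$ \citep{colombi2}. Reweight its law by a
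density proportional to $\sum_h\pi_{1,h}\pi_{2,h}$. The new pEPPF is proportional to
\[
\Big[V(I+\one,D)\sum_d(n_{1,d}+\gamma_1)(n_{2,d}+\gamma_2)
+\gamma_1\gamma_2V(I+\one,D+1)\Big]\prod_{j,d}(\gamma_j)_{n_{j,d}}.
\]
Thus closed-form learning from the number of ties across groups is possible when the
number of species is finite. Theorem~\ref{thm:no} shows that no variant of this
construction has infinitely many shared species with distinct ratios.
\end{example}

\section{Additive processes and all-or-nothing borrowing}\label{sec:add}

We now restrict only the one-step discovery probabilities. They may depend on the
data in any way, except on how the observations are split between two species that
are abundant in both groups. This already determines the law of the shared part of
the process.

Put $\omega_j=\sum_{h\in\cH}\pi_{j,h}$ and, on $\{M\ge1\}$, let
$Q_j=\omega_j^{-1}\sum_{h\in\cH}\pi_{j,h}\delta_{\theta_h}$. Let $\cF$ be the
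$\sigma$-field generated by $\omega_1$, $\omega_2$ and the ranked weights of the
non-shared species of each group. A symmetric Dirichlet vector with parameter
$\infty$ is understood to have equal entries. Univariate Gibbs-type processes and
their index $\sigma$ are recalled in Section~\ref{sec:basics}.

\begin{theorem}\label{thm:add}
Let $(P_1,P_2)$ be an mSSP with $\PP(M\ge3)>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item For every table $\bm$, possibly empty, there is $r\ge1$ such that
$f_1(a,b,\bm)$ and $f_2(a,b,\bm)$ depend on $a,b\ge r\one$ only through $a+b$.
\item For $j=1,2$ and $a,b\ge\one$, the predictive odds
$p(a+e_j,b,\bm)/p(a,b+e_j,\bm)$ between two shared species do not depend on $\bm$.
\item One of the following descriptions holds almost surely on $\{M\ge1\}$.
\begin{itemize}
\item[{\rm(A)}] $Q_1=Q_2$, and there is a constant $\sigma\in(-\infty,1)$ such that,
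given $\cF$, $Q_1$ is a Gibbs-type process of index $\sigma$.
\item[{\rm(F)}] $M<\infty$, and there are constants $\gamma_1,\gamma_2\in(0,\infty]$
with the following property. List the shared species in uniformly random order.
Given $\cF$ and $M$, the weights of $Q_1$ and $Q_2$ are independent symmetric
Dirichlet vectors with parameters $\gamma_1$ and $\gamma_2$.
\end{itemize}
\end{enumerate}
The odds in {\rm(ii)} equal $(|a|-\sigma)/(|b|-\sigma)$ in case {\rm(A)}. In case
{\rm(F)} they equal $(a_j+\gamma_j)/(b_j+\gamma_j)$, read as $1$ if
$\gamma_j=\infty$.
\end{theorem}

\noindent Case (A) is the additive construction, with a common Gibbs-type component
and arbitrary group-specific components. Its proportional shared frequencies are
therefore forced by (i) as soon as $\PP(M=\infty)>0$. The assumption on $M$ cannot
be dropped: if both measures are carried by the same two atoms, (i) holds for every
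law of the weights.

\begin{remark}
A natural recipe for partial borrowing gives a shared species the predictive weight
$n_{1,d}+\lambda n_{2,d}+c$ in group $1$, with $0<\lambda<1$. By
Theorem~\ref{thm:add}, no mSSP that can share three species follows this recipe,
whatever the normalization and whatever probability it gives to new species. Only
$\lambda=1$ and $\lambda=0$ are possible, and $\lambda=0$ requires $c>0$ and
$M<\infty$.
\end{remark}

\section{Multivariate Gibbs-type processes}\label{sec:gibbs}

Let $J$ be arbitrary. For non-empty $S\subseteq[J]$, let $K_S$ be the number of
observed species with support $S$, and put $K=(K_S)_S$. These presence--absence
counts determine the numbers of distinct and shared species in every collection of
groups. The multivariate version of the Gibbs product form is therefore
\begin{equation}\label{eq:gibbs}
p(\bn)=V(I,K)\prod_{d=1}^DW(n_d),
\end{equation}
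with no restriction on $V\ge0$ and $W>0$. For $J=1$ this is the form studied by
\citet{gp}.

We describe two families with this property. Let $\cL_{\sigma,\xi}$ be the law of
the ranked weights of the extreme Gibbs-type process with index $\sigma$ and
diversity $\xi$ (see Section~\ref{sec:basics}).

\begin{definition}
A \emph{nested Gibbs-type process} of index $\sigma\in[-\infty,1)$ is generated as
follows. Draw a partition $\cB$ of $[J]$ and diversities $(\xi_B)_{B\in\cB}$ from an
arbitrary joint law. Given these, draw independent species sampling processes $Q_B$
with weight laws $\cL_{\sigma,\xi_B}$ and base measure $P_0$. Set $P_j=Q_B$ for
$j\in B$.
\end{definition}

\begin{definition}\label{def:fin}
Fix a partition $\cC$ of $[J]$ into \emph{classes} and parameters
$\gamma_C\in(0,\infty]$, $C\in\cC$. A \emph{finite Dirichlet vector} is generated as
follows. Draw finite sets $A_1,\ldots,A_J\subset\N$ from any joint law under which
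$A_j$ and $A_k$ are equal or disjoint whenever $j$ and $k$ are in the same class.
For each class $C$ and each distinct non-empty set $A$ among $(A_j)_{j\in C}$, draw
independently a symmetric Dirichlet vector on $A$ with parameter $\gamma_C$. Use it
as the weights of every $P_j$ with $j\in C$ and $A_j=A$. If $A_j=\emptyset$, set
$P_j=P_0$.
\end{definition}

\noindent The first family contains the nested Dirichlet and Pitman--Yor processes.
The second extends the model of \citet{colombi1}, which has singleton classes and
$A_1=\cdots=A_J$, to arbitrary patterns of overlap between classes.

Put $w_\sigma(0)=1$, $w_\sigma(k)=(1-\sigma)_{k-1}$ for $k\ge1$, and
$w_{-\infty}\equiv1$. For $C\subseteq[J]$, write $a_C=\sum_{j\in C}a_j$.

\begin{theorem}\label{thm:gibbs}
For an mSSP with positive pEPPF, the following are equivalent.
\begin{enumerate}[(i)]
\item $(I,K)$ is sufficient for discovery.
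\item The pEPPF has the Gibbs form \eqref{eq:gibbs}.
\item The process is distributed as a nested Gibbs-type process or as a finite
Dirichlet vector.
\end{enumerate}
In this case one can take
\begin{equation}\label{eq:W}
W(a)=\prod_{C\in\cC}w_{\sigma_C}(a_C)
\end{equation}
for a partition $\cC$ of $[J]$ and constants $\sigma_C\in[-\infty,1)$. If $\cC$ has
more than one class, every $\sigma_C$ is negative.
\end{theorem}

\noindent Thus the Dirichlet and Pitman--Yor range $\sigma\ge0$ survives only in the
nested family. The collapse found by \citet{cdlpr} occurs in every positive model of
Gibbs form in which some population can have infinitely many atoms. Positivity
excludes models that rule out some patterns of sharing in advance. For instance, two
independent Pitman--Yor processes with different discounts satisfy (i) but belong to
neither family.

If $K$ is reduced to the total number of species, the one-step probabilities alone
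suffice. This gives the multivariate form of Proposition~1(ii) of \citet{deblasi}.

\begin{corollary}\label{cor}
Let $p$ be positive. Then $f_1,\ldots,f_J$ depend only on $(I,D)$ if and only if
either $P_1=\cdots=P_J$ is a Gibbs-type process, or $(P_1,\ldots,P_J)$ is
distributed as a finite Dirichlet vector with $A_1=\cdots=A_J$.
\end{corollary}

\noindent Suppose in addition that the process is proper and that no two groups have
almost surely the same distribution. Then the model of \citet{colombi1,colombi2},
with a general prior on the number of species and with $\gamma_j=\infty$ allowed, is
the only one with this predictive structure.

\section{Conclusion}\label{sec:end}

In one population, simple prediction rules are compatible with infinitely many
species. With two or more, one must choose among infinitely many shared species,
heterogeneous shared frequencies, and predictions based on marginal summaries, rare
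species and ties of bounded order. Any two can be had, but not all three. Additive,
nested and finite Dirichlet models, which were introduced as separate constructions,
emerge as the solutions of explicit predictive postulates.

These results concern exact sufficiency. They do not rule out accurate
approximations, or efficient algorithms that use the whole table. Three questions
remain open: whether the finitely many exceptions in Theorem~\ref{thm:no} can occur
when $M=\infty$, whether one-step probabilities suffice in
Theorem~\ref{thm:gibbs}, and what the full list of non-positive pEPPFs of Gibbs form
is.

\newpage
\begin{center}{\LARGE Supplementary Material}\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}

\section{Background and auxiliary results}\label{sec:basics}

\subsection{Univariate Gibbs-type processes}

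A species sampling process is of \emph{Gibbs type with index}
$\sigma\in[-\infty,1)$ if a partition of $n$ observations into blocks of sizes
$n_1,\ldots,n_k$ has probability $V_{n,k}\prod_iw_\sigma(n_i)$. We use the following
result of \citet[Theorem~12 and its proof]{gp}.

\begin{quote}
The Gibbs-type laws of index $\sigma$ are exactly the mixtures of extreme laws
$\cL_{\sigma,\xi}$, where $\xi\in\N\cup\{\infty\}$ if $\sigma<0$ and
$\xi\in[0,\infty]$ otherwise. Under $\cL_{\sigma,\xi}$, the number of species in a
sample of size $n$ converges almost surely to the \emph{diversity} $\xi$ after
division by $1$, $\log n$ or $n^\sigma$, for $\sigma<0$, $\sigma=0$ and $\sigma>0$
respectively. The process equals $P_0$ if $\xi=\infty$ and is proper otherwise. If
$\sigma<0$ and $\xi<\infty$, it has $\xi$ atoms.
\end{quote}

\noindent In particular, a Gibbs-type process is almost surely either proper or
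equal to $P_0$. By the Hewitt--Savage law, its diversity is a measurable function of
its ranked weights. Given the diversity, these weights have law $\cL_{\sigma,\xi}$.

\subsection{Transfers, moments and remainders}

Write $\Delta_jg(a)=g(a+e_j)-g(a)$. A \emph{transfer} replaces two vectors
$(a+e_j,b)$ by $(a,b+e_j)$. Two lists of vectors with the same length and the same
sum are connected by transfers, and any common lower bound on their entries can be
respected along the way.

We repeatedly use the following \emph{moment principle}: two measures on $(0,2]^k$
coincide if their moments of all orders $a\ge a_0$ are finite and equal. To see
this, multiply both by $x^{a_0}$ and apply the Weierstrass theorem.

For $h\ne h'$, the \emph{remainder} is
\[
Z=Z^{h,h'}=(Z_c)_{|c|\ge2},\qquad Z_c=\sum_{i\ne h,h'}\pi_i^c\in[0,1].
\]
It determines the moments of the finite measure
$\sum_{i\ne h,h'}|\pi_i|^2\delta_{\pi_i}$. Hence it measurably determines the
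multiset of non-zero vectors $\pi_i$ with $i\ne h,h'$. Let $G$ be a monomial in the
coordinates of $Z$. Expanding $G$, grouping equal indices and using \eqref{eq:mom}
gives
\begin{equation}\label{eq:rem}
\E\sum_{h\ne h'}\pi_h^a\,\pi_{h'}^b\,G(Z^{h,h'})=\sum_{\bm}p(a,b,\bm),
\qquad |a|,|b|\ge2,
\end{equation}
where $\bm$ runs over a finite list of tables that depends only on $G$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:aff}
Let $W:\N^J\to(0,\infty)$, and suppose that each $R_j(a)=W(a+e_j)/W(a)$ is affine.
Then there are a partition $\cC$ of $[J]$ and constants $\lambda_j>0$ and
$\sigma_C\in[-\infty,|C|)$ such that
\[
R_j(a)=\lambda_j(a_C-\sigma_C),\qquad j\in C\in\cC.
\]
If $\sigma_C=-\infty$, the bracket is read as $1$ and $C$ is a singleton.
\end{lemma}

\begin{proof}
Let $\beta_{jk}$ be the coefficient of $a_k$ in $R_j$. It is non-negative because
$R_j>0$. The identity $R_j(a)R_k(a+e_j)=R_k(a)R_j(a+e_k)$ reduces to
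$\beta_{kj}R_j=\beta_{jk}R_k$. Suppose that $j\ne k$ and $\beta_{jk}>0$. Then
$\beta_{kj}>0$ and $R_k$ is proportional to $R_j$. Comparing coefficients of $a_j$
gives $\beta_{jj}=\beta_{jk}$. Hence the sets $\{j\}\cup\{k:\beta_{jk}>0\}$ form a
partition, and the $R_j$ have the stated form.
\end{proof}

\begin{lemma}\label{lem:ind}
Let $x,y$ be random vectors in $(0,1]^k$, put $s=x+y$ and $u=x/s$, and let $G\ge0$
be a bounded random variable. Suppose that, for some $r$ and all $a,b\ge r\one$, the
ratios
\[
\frac{\E[s_jx^ay^b]}{\E[x^ay^b]}\quad(j\in[k])\qquad\text{and}\qquad
\frac{\E[Gx^ay^b]}{\E[x^ay^b]}
\]
depend only on $a+b$. Then $\E[Gs^\ell\psi(u)]=\E[Gs^\ell]\,\E[\psi(u)]$ for all
$\ell\in\N_0^k$ and all bounded measurable $\psi$.
\end{lemma}

\begin{proof}
All exponents $a,b$ below are at least $r\one$. Suppose that
$\E[Gs^\ell x^ay^b]=F_\ell(a+b)\E[x^ay^b]$ for some function $F_\ell$. Since
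$s_j=x_j+y_j$,
\[
\E[Gs^{\ell+e_j}x^ay^b]=F_\ell(a+b+e_j)\,\E[s_jx^ay^b].
\]
By induction, such a function $F_\ell$ exists for every $\ell$. The measure
\[
A\longmapsto\E[Gu^a(\one-u)^b\,\ind\{s\in A\}]\big/\E[x^ay^b]
\]
has moment $F_\ell(a+b)$ of order $a+b+\ell$. By the moment principle, the measure
depends only on $a+b$. The same is true when $G=1$. Therefore, for fixed $\ell$,
\[
\E[Gs^\ell u^a(\one-u)^b]=\kappa(a+b)\,\E[u^a(\one-u)^b]
\]
for some function $\kappa$. Adding these identities at $(a+e_j,b)$ and $(a,b+e_j)$
gives $\kappa(a+b+e_j)=\kappa(a+b)$, so $\kappa$ is constant. Since $u\in(0,1)^k$,
the moment principle gives $\E[Gs^\ell\psi(u)]=\kappa\,\E[\psi(u)]$. Taking $\psi=1$
identifies $\kappa$.
\end{proof}

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop}}

\begin{proof}
Taking ratios of pEPPFs shows that (i) implies (ii). The system \eqref{eq:disc} is
triangular. Hence (iii) holds if and only if, for each count vector $c$, the ratio
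$p(\bn,c)/p(\bn)$ depends only on $T(\bn)$. This ratio is a product of one-step
predictive probabilities, obtained by adding the observations in $c$ one at a time.
So (ii) implies (iii).

Under (iii), adding the species of $\bm$ one at a time gives
\begin{equation}\label{eq:cong}
\frac{p(\bn,\bm)}{p(\bn)}=\frac{p(\bn',\bm)}{p(\bn')}
\qquad\text{whenever }T(\bn)=T(\bn')\text{ and }p(\bn)p(\bn')>0.
\end{equation}
If both sides vanish at some stage, they vanish at all later stages, so
\eqref{eq:cong} needs no further positivity.

Now assume (iii) and let $p$ be positive. Regard tables as elements of the free
abelian group on the count vectors, and let $L$ be the kernel of $T$. Define
$\chi(\bn-\bn')=\log p(\bn)-\log p(\bn')$ for $\bn-\bn'\in L$. By \eqref{eq:cong},
adding the same table to $\bn$ and $\bn'$ does not change the right side. Thus
$\chi$ is well defined. It is additive, as one sees by passing from $\bn+\bm$ to
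$\bn'+\bm$ and then to $\bn'+\bm'$. Since $\R$ is a divisible group, $\chi$ extends
to a homomorphism on the whole group. Put $W(a)=e^{\chi(a)}$. Then
$p(\bn)/\prod_dW(n_d)$ is constant on the level sets of $T$, which is (i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:no}}

\begin{proof}
Suppose that the conclusion fails on an event $E$ of positive probability. On $E$ we
have $M=\infty$, and after removing any finite set of shared species there remain two
with different ratios. We first turn sufficiency into algebraic identities. We then
solve these identities, and show that the solution contradicts $M=\infty$.

\medskip\noindent\textbf{Step 1: tables with the same statistic.}
We use a Prouhet-type construction. Consider the offsets $(|A|,\epsilon)$, where
$A\subseteq[q]$ and $\epsilon\in\{0,1\}$. With $N=2^q$, let $o_1^+,\ldots,o_N^+$ be
those for which $|A|+\epsilon$ is even, and $o_1^-,\ldots,o_N^-$ those for which it
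is odd. The zero offset occurs once in the first list and never in the second. For
$a\ge r\one$, put $\bn_a^\pm=(a+o_1^\pm,\ldots,a+o_N^\pm)$. For any function $g$,
\[
\sum_ig(a+o_i^+)-\sum_ig(a+o_i^-)=(-1)^{q+1}\Delta_1^q\Delta_2g(a).
\]
The operator $\Delta_1^q\Delta_2$ annihilates functions of one coordinate and
polynomials of total degree at most $q$. Hence $T_{r,q}(\bn_a^+)=T_{r,q}(\bn_a^-)$.
Both tables have positive probability by \eqref{eq:mom}. So \eqref{eq:cong} gives a
constant $\kappa_a>0$ such that
\begin{equation}\label{eq:kappa}
p(\bn_a^+,\bm)=\kappa_a\,p(\bn_a^-,\bm)\qquad\text{for all tables }\bm.
\end{equation}
There are analogous identities with the roles of the two groups exchanged.

\medskip\noindent\textbf{Step 2: passage to a differential field.}
Let $\mathcal A$ be the real polynomial ring with one variable $z_a$ for each count
vector. Extend $p$ to a linear functional on $\mathcal A$ by
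$p(z_{n_1}\cdots z_{n_D})=p(\bn)$. Let $\partial_1,\partial_2$ be the commuting
derivations with $\partial_jz_a=z_{a+e_j}$. The addition rule \eqref{eq:add} reads
$p(g)=p(z_{e_j}g)+p(\partial_jg)$. Define the ideal
\[
\mathcal N=\{g\in\mathcal A:\ p(gg')=0\text{ for all }g'\in\mathcal A\}.
\]
It is closed under $\partial_j$, because
\[
p(g'\partial_jg)=p(gg')-p(z_{e_j}gg')-p(g\,\partial_jg').
\]
By \eqref{eq:kappa}, it contains
$\prod_iz_{a+o_i^+}-\kappa_a\prod_iz_{a+o_i^-}$ for every $a\ge r\one$.

Put
\[
g_0=z_{(r+2,r)}\,z_{(r,r+2)}-z_{(r+1,r+1)}^2.
\]
In \eqref{eq:mom}, after symmetrizing over its two indices $h,h'$, each factor $g_0$
contributes
\[
\tfrac12(\pi_h\pi_{h'})^{r\one}\,(\pi_{1,h}\pi_{2,h'}-\pi_{2,h}\pi_{1,h'})^2\ge0.
\]
Let $\mathcal S$ be the multiplicative set generated by $g_0$ and the $z_a$ with
$a\ge r\one$. On $E$ there are arbitrarily many disjoint pairs of shared species
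with different ratios. Hence $p>0$ on $\mathcal S$, and $\mathcal S$ is disjoint
from $\mathcal N$. It follows that some prime ideal
$\mathfrak q\supseteq\mathcal N$ is disjoint from $\mathcal S$.

We now use the formal Taylor expansion, a standard device of differential algebra
\citep[see][for background]{kolchin}:
\[
g\longmapsto\sum_{i,k\ge0}\big(\partial_1^i\partial_2^kg\bmod\mathfrak q\big)\,
\frac{t_1^it_2^k}{i!\,k!}.
\]
By the Leibniz rule, this is an $\R$-algebra homomorphism into the integral domain
$(\mathcal A/\mathfrak q)[[t_1,t_2]]$. It turns $\partial_j$ into
$\partial/\partial t_j$, which we again denote by $\partial_j$. It vanishes on
$\mathcal N$, and it sends each element of $\mathcal S$ to a series with non-zero
constant term. Let $\mathbb K$ be the fraction field of this domain, and let
$Y_a\in\mathbb K$ be the image of $z_a$. For all $a\ge r\one$ we have $Y_a\ne0$,
$\partial_jY_a=Y_{a+e_j}$, and
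\begin{equation}\label{eq:Y}
\prod_iY_{a+o_i^+}=\kappa_a\prod_iY_{a+o_i^-},\qquad\qquad
Y_{(r+2,r)}Y_{(r,r+2)}\ne Y_{(r+1,r+1)}^2.
\end{equation}

\medskip\noindent\textbf{Step 3: every $\kappa_a$ equals one.}
For $a\ge r\one$ put $\phi_j(a)=Y_{a+e_j}/Y_a=\partial_jY_a/Y_a\ne0$.
Differentiating gives
\begin{equation}\label{eq:flow}
\partial_k\phi_j=\phi_j\,\Delta_j\phi_k,\qquad\partial_2\phi_1=\partial_1\phi_2.
\end{equation}
Take logarithmic derivatives in the first relation of \eqref{eq:Y}, and in its
analogue with the groups exchanged. Since $\kappa_a$ is real, this gives
$\Delta_1^q\Delta_2\phi_j=\Delta_1\Delta_2^q\phi_j=0$.

Fix $i\ge r$ and put $\eta_i(k)=\Delta_1\phi_1(i,k)$. We have just shown that
$\eta_i$ is a polynomial in $k$ with coefficients in $\mathbb K$. We claim that it
is constant. By \eqref{eq:flow}, $\partial_1\phi_1(i,k)=\phi_1(i,k)\eta_i(k)$.
Subtracting this from the same identity at $i+1$ gives
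\[
\partial_1\eta_i(k)=\phi_1(i,k)\,[\eta_{i+1}(k)-\eta_i(k)]+\eta_i(k)\,\eta_{i+1}(k).
\]
The derivation $\partial_1$ acts on coefficients, so it does not raise the degree in
$k$. There are two cases.
\begin{itemize}
\item If $\eta_{i+1}=\eta_i$, then $\partial_1\eta_i=\eta_i^2$, so $\eta_i$ is
constant.
\item Otherwise, the last display shows that $\phi_1(i,k)=F(k)/H(k)$ for all large
$k$, with non-zero polynomials $F$ and $H$. Then
$\eta_i=\partial_1F/F-\partial_1H/H$ has degree at most zero, so it is again
constant.
\end{itemize}
Thus $\Delta_1\Delta_2\phi_1=0$. By symmetry, $\Delta_1\Delta_2\phi_2=0$.

We can therefore write $\Delta_1\phi_2(a)=\alpha(a_1)$ and
$\Delta_2\phi_1(a)=\beta(a_2)$. By \eqref{eq:flow},
\begin{equation}\label{eq:ab}
\phi_1(a)\,\alpha(a_1)=\partial_2\phi_1(a)=\phi_2(a)\,\beta(a_2).
\end{equation}
Since $\phi_1$ and $\phi_2$ never vanish, either $\alpha$ and $\beta$ both vanish
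identically or neither vanishes anywhere. Suppose the latter. The operator
$\Delta_1\Delta_2$ annihilates the middle term of \eqref{eq:ab}. Applying it to the
outer terms gives $\beta\,\Delta_1\alpha=\alpha\,\Delta_2\beta=0$, so $\alpha$ and
$\beta$ do not depend on $a$. Then \eqref{eq:ab} says that
$Y_{a+e_2}=(\alpha/\beta)Y_{a+e_1}$ for all $a\ge r\one$. Using this at $a=(r+1,r)$
and $a=(r,r+1)$ contradicts the second relation of \eqref{eq:Y}.

Hence $\alpha\equiv0$, that is, $\phi_2(a)$ does not depend on $a_1$. Pairing the
offsets $(|A|,0)$ and $(|A|,1)$ in \eqref{eq:Y}, we obtain
\[
\kappa_a=\prod_{A\subseteq[q]}\phi_2(a+|A|e_1)^{-(-1)^{|A|}}=1.
\]

\medskip\noindent\textbf{Step 4: summability.}
Define two measures on $(0,1]^2$ by
\[
\mu^\pm(B)=\E\sum_{h_1,\ldots,h_N\in\cH\text{ distinct}}
\ind\{\pi_{h_1}\cdots\pi_{h_N}\in B\}\prod_{i=1}^N\pi_{h_i}^{o_i^\pm}.
\]
Their moments of order $a\ge r\one$ are $p(\bn_a^+)$ and $p(\bn_a^-)$, which are
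equal by Step~3. By the moment principle, $\mu^+=\mu^-$. Every $o_i^-$ is non-zero,
and $\sum_h\pi_h^o\le1$ for $o\ne0$. So $\mu^-$ has total mass at most one. However,
one $o_i^+$ is zero, and on $E$ the corresponding index ranges over infinitely many
values without changing the positive summand. So $\mu^+$ has infinite total mass.
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:add}}

\begin{proof}
Put $W_0(a)=w_\sigma(|a|)$ in case (A) and $W_0(a)=(\gamma_1)_{a_1}(\gamma_2)_{a_2}$
in case (F), where $(\infty)_k$ is read as $1$.

Assume (iii). Given $\cF$, the pEPPF of $(Q_1,Q_2)$ is $\prod_dW_0(n_d)$ times a
function of $(I,D)$. An observation in group $j$ comes from $Q_j$ with probability
$\omega_j$, and the law of the ties among the other observations is determined by
$\cF$. Species with counts $a,b\ge\one$ must be shared. Summing over which species
of $\bm$ are shared shows that $p(a,b,\bm)$ is $W_0(a)W_0(b)$ times a function of
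$(a+b,\bm)$. This gives (ii) and the stated odds.

Under (ii), the ratio $p(a,b,\bm)/p(a,b)$ is unchanged by transfers between $a$ and
$b$, so it depends only on $(a+b,\bm)$. Applying this to $\bm$ and to $(\bm,e_j)$
gives (i). It remains to prove that (i) implies (iii).

\medskip\noindent\textbf{Step 1: from one step to all new species.}
Call a function of $(a,b)$ \emph{good} if, for all sufficiently large $a$ and $b$,
it equals $p(a,b)$ times a function of $a+b$. We show that $p(a,b,\bm)$ is good for
every $\bm$.

Suppose that $p(a,b,\bm)=F(a+b)p(a,b)$ for large $a,b$. Then $p(a,b,\bm,e_j)$ is
good by (i). So is
\[
p(a+e_j,b,\bm)+p(a,b+e_j,\bm)=F(a+b+e_j)\,[1-f_j(a,b)]\,p(a,b).
\]
By \eqref{eq:add}, the sum $\sum_dp(a,b,\bm^{j,d})$ is therefore good.

Now use induction on the number of species in $\bm$ and, within it, on the size of
the last species. The empty table gives a good function. A last species of size one
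is covered by the statement on $p(a,b,\bm,e_j)$. In the sum
$\sum_dp(a,b,\bm^{j,d})$, all terms but the final one leave the last species
unchanged, so they are good by the inner induction. Hence the final term is good,
which completes the induction.

\medskip\noindent\textbf{Step 2: independence.}
Define a probability law for $(x,y,Z)$ by
\[
\E^*[\Psi(x,y,Z)]=\frac1{p(\one,\one)}\,
\E\sum_{h\ne h'}\pi_h^\one\,\pi_{h'}^\one\,\Psi(\pi_h,\pi_{h'},Z^{h,h'}).
\]
This is the posterior law after two species have each been seen once in each group.
Put $s=x+y$ and $u=x/s$. Then
$\E^*[s_jx^ay^b]/\E^*[x^ay^b]=1-f_j(a+\one,b+\one)$. By (i), Step~1 and
\eqref{eq:rem}, Lemma~\ref{lem:ind} applies to every monomial $G$ in $Z$. Monomials
in $(s,Z)$ determine finite measures on their compact range. Hence $u$ is
independent of $(s,Z)$ under $\E^*$. Equivalently, for non-negative measurable
$\psi$ and $\Psi$,
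\begin{equation}\label{eq:camp}
\E\sum_{h,h'\in\cH,\ h\ne h'}\psi\Big(\frac{\pi_h}{\pi_h+\pi_{h'}}\Big)\,
\Psi(\pi_h+\pi_{h'},Z^{h,h'})=\mu(\psi)\,\Lambda(\Psi),
\end{equation}
where
\[
\mu(\psi)=\E^*\frac{\psi(u)}{u_1(1-u_1)u_2(1-u_2)},\qquad
\Lambda(\Psi)=p(\one,\one)\,\E^*\frac{\Psi(s,Z)}{s_1^2s_2^2}.
\]
The measures $\mu$ and $\Lambda$ need not be finite.

\medskip\noindent\textbf{Step 3: the law of $u$.}
For $a,b\ge\one$ put $\Phi(a,b)=\mu(u^a(\one-u)^b)$ and
$\tau_j(a,b)=\Phi(a+e_j,b)/\Phi(a,b+e_j)$. By \eqref{eq:camp}, for every $c\ge\one$,
\[
\tau_j(a,b)=\frac{p(a+e_j,b,c)}{p(a,b+e_j,c)}.
\]
These probabilities are positive because $\PP(M\ge3)>0$. The symmetry of $p$ gives
$\tau_j(a,b)\tau_j(b,c)=\tau_j(a,c)$. Hence $\tau_j(a,b)=R_j(a)/R_j(b)$, where
$R_j(a)=\tau_j(a,\one)$.

Two transfers lead from $(a+\one,a)$ to $(a,a+\one)$, and $\Phi$ is symmetric. Thus
$\tau_1(a+e_2,a)\,\tau_2(a,a+e_1)=1$, that is,
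$R_2(a)R_1(a+e_2)=R_1(a)R_2(a+e_1)$. Consequently $R_j(a)=W(a+e_j)/W(a)$ for a
positive function $W$ on $\N^2$. The ratio $\Phi(a,b)/[W(a)W(b)]$ is invariant under
transfers, so it depends only on $a+b$. Since
$\Phi(a,b)=\Phi(a+e_j,b)+\Phi(a,b+e_j)$, the sum $R_j(a)+R_j(b)$ also depends only
on $a+b$. Therefore $\Delta_kR_j(a)=\Delta_kR_j(b)$ for all $a,b,k$. So $R_j$ is
affine and Lemma~\ref{lem:aff} applies.

The relations $\Phi(\one,\one)=1$ and
\[
\frac{\Phi(a+e_j,b)}{\Phi(a,b)}=1-\frac{\Phi(a,b+e_j)}{\Phi(a,b)}
=\frac{R_j(a)}{R_j(a)+R_j(b)}
\]
determine all moments of $u$ under $\E^*$. They identify its law as follows.
\begin{itemize}
\item With one class, $u_1=u_2$ has the $\mathrm{Beta}(2-\sigma,2-\sigma)$ law for
some $\sigma\in(-\infty,2)$.
\item With two classes, $u_1$ and $u_2$ are independent, and $u_j$ has the
$\mathrm{Beta}(1-\sigma_j,1-\sigma_j)$ law for some $\sigma_j\in[-\infty,1)$. The
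value $\sigma_j=-\infty$ means $u_j=1/2$.
\end{itemize}

\medskip\noindent\textbf{Step 4: summability.}
Take $\psi=u_1(1-u_1)$ and $\Psi=s_1^2$ in \eqref{eq:camp}. The left side is at most
one and both factors on the right are positive. Hence $\Lambda(s_1^2)<\infty$ and
$\E^*[1/(u_2(1-u_2))]<\infty$. The same holds with the groups exchanged. With one
class, this gives $\sigma<1$. With two classes, it gives $\gamma_j:=-\sigma_j>0$, so
$\mu$ is a finite multiple of the product of the $\mathrm{Beta}(\gamma_j,\gamma_j)$
laws. In that case
\[
\E\sum_{h,h'\in\cH,\ h\ne h'}(\pi_{1,h}+\pi_{1,h'})^2=\mu(1)\,\Lambda(s_1^2)<\infty,
\]
which forces $M<\infty$ almost surely. In both cases, the beta integral shows that
\begin{equation}\label{eq:beta}
\mu(u^a(\one-u)^b)=W_0(a)W_0(b)\times\text{(a function of $a+b$)}
\end{equation}
for all count vectors $a,b$. With two classes, $a$ and $b$ may also be zero.

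\medskip\noindent\textbf{Step 5: the shared part.}
Let $G\ge0$ be bounded and measurable with respect to $\cF$ and $M$. For
$h_1,h_2\in\cH$, the variables $G$ and $\omega=(\omega_1,\omega_2)$, and the weights
of the other species, are functions of $(\pi_{h_1}+\pi_{h_2},Z^{h_1,h_2})$. By
\eqref{eq:camp}, \eqref{eq:beta} and symmetry,
\begin{equation}\label{eq:inv}
\frac1{\prod_dW_0(n_d)}\,\E\Big[G\sum_{h_1,\ldots,h_D\in\cH\text{ distinct}}\
\prod_{d=1}^D(\pi_{h_d}/\omega)^{n_d}\Big]
\end{equation}
is invariant under transfers.

With one class, $u_1=u_2$ means that all shared species have the same ratio, so
$Q_1=Q_2$. Apply \eqref{eq:inv} with $\cF$-measurable $G$ and with tables from group
$1$ only. It shows that the conditional partition function of $Q_1$ has Gibbs form
with index $\sigma$. This is (A).

With two classes, include the factor $\ind\{M=D\}$ in $G$ and allow zero vectors
$n_d$. The conditional moments of the randomly ordered weights are then
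$\prod_{j,d}(\gamma_j)_{n_{j,d}}$ times a function of $I$. This function is
determined by the multinomial expansion of
$\prod_j(\sum_{h\in\cH}\pi_{j,h}/\omega_j)^{I_j}=1$. Independent symmetric Dirichlet
vectors have moments of the same form and obey the same constraint. The moments
therefore agree, which gives (F).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gibbs}}

\begin{proof}
Conditions (i) and (ii) are equivalent by Proposition~\ref{prop}.

We first show that (iii) implies (ii). This part does not use positivity. For a
nested process, condition on $\cB$ and the diversities. A table has probability zero
unless each support lies inside a block, which is a condition on $K$. Otherwise its
probability is $\prod_dw_\sigma(|n_d|)$ times a function of the sample size and the
number of species in each block. These are determined by $(I,K)$.

For a finite Dirichlet vector, condition on $A_1,\ldots,A_J$. If $A_j=\emptyset$,
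the table must satisfy $K_{\{j\}}=I_j$, and we set these singletons aside. Sum over
the injections that assign to each remaining species, with support $S$ say, a label
in $\bigcap_{j\in S}A_j$. The number of injections depends only on $K$. If one
exists, then within each class a species involves at most one Dirichlet vector. By
the Dirichlet moment formula, each injection contributes
$\prod_d\prod_C(\gamma_C)_{(n_d)_C}$ times the same function of $I$. For $k\ge1$ we
have $(\gamma)_k=\gamma\,w_{-\gamma}(k)$, and the powers of $\gamma_C$ depend only
on $K$. If $\gamma_C=\infty$, the corresponding factors are $1$.

Averaging over the conditioning variables gives \eqref{eq:gibbs} and \eqref{eq:W}
for both families. Now assume (ii), with $p$ positive.

\medskip\noindent\textbf{Step 1: the function $W$.}
Put $R_j(a)=W(a+e_j)/W(a)$. Let $V(t;S,S')>0$ be the value of $V$ on tables with two
species, sample sizes $t$, and supports $S$ and $S'$. Take $a,b$ with supports
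$S,S'$, and let $k\in S\cap S'$. Write \eqref{eq:add} in direction $j$ at
$(a+e_k,b)$ and at $(a,b+e_k)$, divide each equation by its product of weights, and
subtract. With $t=a+b+e_j+e_k$, the result is
\begin{equation}\label{eq:slope}
V(t;S\cup\{j\},S')\,\Delta_kR_j(a)=V(t;S,S'\cup\{j\})\,\Delta_kR_j(b).
\end{equation}
If $S=S'$, the two values of $V$ coincide. So every $R_j$ is affine on the vectors
with any given support.

Apply Lemma~\ref{lem:aff} to the vectors with support $[J]$. We may take
$\lambda_j=1$, by absorbing $\lambda^I$ into $V$. We prove the following claim by
downward induction on $S$: on the vectors with support $S$,
\[
W(a)\ \propto\ \prod_C\Gamma(a_C-\sigma_C),
\]
where the product runs over the classes that meet $S$ and have $\sigma_C>-\infty$,
and all the arguments are positive. The claim holds for $S=[J]$.

Let $S\ne[J]$ be non-empty, choose $j\notin S$, and let $C$ be the class of $j$. Use
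\eqref{eq:slope} with $S'=[J]$. It shows that, on support $S$, the slope of $R_j$ in
direction $k$ is zero for $k\in S\setminus C$ and positive for $k\in S\cap C$. The
positive slopes are equal, because for any two directions we can choose the vectors
$b$ so that $t$ is the same. Recall that $W(a)=W(a+e_j)/R_j(a)$.

If $S\cap C=\emptyset$, then $R_j$ is constant and the claim follows from the claim
for $S\cup\{j\}$. Otherwise $R_j(a)=\beta(a_C-\sigma')$ with $\beta>0$, and for
$k\in S\cap C$,
\[
R_k(a)=\frac{(a_C+1-\sigma_C)(a_C-\sigma')}{a_C+1-\sigma'}.
\]
This is affine only if $\sigma'=\sigma_C$. Then $a_C>\sigma_C$ because $R_j>0$, and
the claim follows.

Taking $S$ to be a singleton shows that $\sigma_C<1$. The proportionality constants
depend only on the support, so they can be absorbed into $V$. From now on $W$ is
given by \eqref{eq:W}. In particular, for $j\in C$ the marginal $P_j$ is of Gibbs
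type with index $\sigma_C$. It is therefore almost surely proper or equal to $P_0$.

\medskip\noindent\textbf{Step 2: within a class, distributions are equal or share no
atom.}
Label two groups of the same class $1$ and $2$, and consider tables from these
groups only. Then $W(a)=w_\sigma(|a|)$, with $\sigma$ finite. In \eqref{eq:slope}
take $S=\{1\}$, $S'=\{1,2\}$, $j=2$ and $k=1$. Both slopes are one, so
$V(t;\{1\},\{1,2\})=V(t;\{1,2\},\{1,2\})$ at $t=(5,3)$. Hence
\begin{multline*}
\E\sum_{h\ne h'}\pi_{1,h}^2\,\pi_{1,h'}\pi_{2,h'}\,
(\pi_{1,h}\pi_{2,h'}-\pi_{2,h}\pi_{1,h'})^2\\
=p\big((4,0),(1,3)\big)-2p\big((3,1),(2,2)\big)+p\big((2,2),(3,1)\big)=0.
\end{multline*}
Thus, almost surely, if some species $h'$ is shared, then every atom of $P_1$ is
shared and has the same ratio of weights as $h'$. The same holds for the atoms of
$P_2$. Both measures are then proper, so $P_1=P_2$.

\medskip\noindent\textbf{Step 3: two or more classes.}
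Take $j\in C$ and $k\notin C$. The pair $(P_j,P_k)$ satisfies
Theorem~\ref{thm:add}(ii), and it can share three species by positivity. Its
predictive odds in group $j$ are $(a_j-\sigma_C)/(b_j-\sigma_C)$, which do not
involve the counts in group $k$. So case (F) holds and $\gamma_C:=-\sigma_C>0$. By
Section~\ref{sec:basics}, each $P_j$ either equals $P_0$ or is proper with finitely
many atoms.

We finish with a standard comparison through a sufficient statistic
\citep[cf.][]{lauritzen}. Let $M_S$ be the number of $h$ for which $\pi_h$ has
support $S$. The vector $\mathbf M=(M_S)_{S\ne\emptyset}$ takes countably many
values. Fix a value $\nu$ of positive probability. It determines sets
$A_1,\ldots,A_J$ up to relabelling, and by Step~2 they satisfy the constraint in
Definition~\ref{def:fin}. Let $\PP_\nu$ be the law of the finite Dirichlet model
with these fixed sets and with parameters $\gamma_C$.

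Let $\Pi_N$ be the partition of a sample with $N$ observations in every group, and
let $K^{(N)}$ be its presence--absence counts. Define $k_N(\nu)$ by adding $N$ to
the coordinate $\{j\}$ of $\nu$ for each $j$ with $A_j=\emptyset$. Almost surely,
$K^{(N)}=k_N(\mathbf M)$ for all large $N$. If $\nu'\ne\nu$, then
$k_N(\nu')\ne k_N(\nu)$ for all large $N$. The events $E_N=\{K^{(N)}=k_N(\nu)\}$
therefore satisfy
\[
\PP(E_N\,\triangle\,\{\mathbf M=\nu\})\to0,\qquad\PP_\nu(E_N)\to1.
\]
Given $E_N$, the partition $\Pi_N$ has the same law under $\PP$ and $\PP_\nu$,
because both laws are proportional to $\prod_dW(n_d)$. So the total variation
distance between the laws of $\Pi_N$ under $\PP(\,\cdot\mid\mathbf M=\nu)$ and under
$\PP_\nu$ tends to zero. This distance is non-decreasing in $N$, so it is zero for
all $N$. Averaging over $\nu$ shows that the process is distributed as a finite
Dirichlet vector.

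\medskip\noindent\textbf{Step 4: one class.}
For $J=1$ the result is in Section~\ref{sec:basics}. Let $J\ge2$, so that
$W(a)=w_\sigma(|a|)$ with $\sigma$ finite. By Step~2, there is a random partition
$\cB$ of $[J]$ in which two distinct groups lie in the same block exactly when they
share an atom. Groups in the same block have the same distribution.

Fix $j$, and let $B$ be its block. Define a probability law for $(x,y,Z,B)$, with
$x,y$ now scalar, by
\[
\E^*[\Psi(x,y,Z,B)]\ \propto\
\E\sum_{h\ne h'}\pi_{j,h}\,\pi_{j,h'}\,\Psi(\pi_{j,h},\pi_{j,h'},Z^{h,h'},B).
\]
If $a$ has support $S\ni j$, then $\pi_h^a=\pi_{j,h}^{|a|}\,\ind\{S\subseteq B\}$.
For integers $\alpha,\beta\ge J$, choose such an $a$ with $|a|=\alpha+1$, and put
$b=(\beta+1)e_j$. By \eqref{eq:rem} and \eqref{eq:gibbs}, for every monomial $G$,
\[
\E^*[x^\alpha y^\beta\,\ind\{S\subseteq B\}\,G(Z)]
=w_\sigma(\alpha+1)\,w_\sigma(\beta+1)\,F_{S,G}(\alpha+\beta)
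\]
for some function $F_{S,G}$. Put $s=x+y$ and $u=x/s$. Taking $S=\{j\}$ and $G=1$
shows that $\E^*[sx^\alpha y^\beta]/\E^*[x^\alpha y^\beta]$ depends only on
$\alpha+\beta$. Hence Lemma~\ref{lem:ind} applies to each
$\ind\{S\subseteq B\}G(Z)$. These indicators span all functions of $B$, so $u$ is
independent of $(s,Z,B)$. Moreover,
\[
\frac{\E^*[u^{\alpha+1}(1-u)^\beta]}{\E^*[u^\alpha(1-u)^\beta]}
=\frac{\alpha+1-\sigma}{\alpha+\beta+2-2\sigma}.
\]
By the moment principle, $u$ has the $\mathrm{Beta}(1-\sigma,1-\sigma)$ law.

Let $\mathcal G$ be generated by $\cB$ and the ranked weights of the groups outside
$B$. These groups give no mass to the atoms of $P_j$, so every
$\mathcal G$-measurable variable is a function of $(Z,B)$. Exactly as in
\eqref{eq:inv}, for positive integers $n_1,\ldots,n_D$ the quantity
\[
\frac1{\prod_dw_\sigma(n_d)}\,\E\Big[\sum_{h_1,\ldots,h_D\text{ distinct}}\
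\prod_d\pi_{j,h_d}^{n_d}\ \Big|\ \mathcal G\Big]
\]
is invariant under transfers. To obtain the conditional partition function of $P_j$,
one adds $\PP(P_j=P_0\mid\mathcal G)\,\ind\{D=\sum_dn_d\}$ to the conditional
expectation. This preserves the Gibbs form. So, given $\mathcal G$, $P_j$ is of
Gibbs type with index $\sigma$. Given also its diversity $\xi_B$, its ranked weights
have law $\cL_{\sigma,\xi_B}$.

This holds for every $j$, and each diversity is a function of the ranked weights of
its block. Hence, given $\cB$ and all the diversities, the conditional law of each
block does not depend on the other blocks. The blocks are therefore conditionally
independent with laws $\cL_{\sigma,\xi_B}$. They have disjoint sets of atoms, so the
process is distributed as a nested Gibbs-type process.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

\begin{proof}
Both models in the statement have a pEPPF of the form $V(I,D)\prod_dW(n_d)$. For the
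second, the number of injections in the proof of Theorem~\ref{thm:gibbs} depends
only on $D$, and one takes $W(a)=\prod_C(\gamma_C)_{a_C}$. The event that all $A_j$
are empty contributes only when $D=|I|$. This proves one implication.

Conversely, suppose that $f_j(\bn)=f_j(I,D)$. If $p(\bn,c)=F_c(I,D)\,p(\bn)$ for all
$\bn$, then \eqref{eq:add} gives
\[
\frac{p(\bn,c+e_j)}{p(\bn)}
=[1-f_j(I+c,D+1)]\,F_c(I,D)-[1-f_j(I,D)]\,F_c(I+e_j,D).
\]
By induction on $|c|$, the statistic $(I,D)$ is sufficient for discovery. By
Proposition~\ref{prop}, $p=V(I,D)\prod_dW(n_d)$. Thus Theorem~\ref{thm:gibbs}
applies, and it suffices to show that any two groups almost surely have the same
atoms.

Restrict attention to two groups, labelled $1$ and $2$. Theorem~\ref{thm:add}
applies to them; let $W_0$ be as in its proof. By \eqref{eq:add}, $R_j(a)+R_j(b)$
depends only on $a+b$ for all count vectors, so $R_j$ is affine on all count
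vectors. The ratio $W_0(a+e_j)/W_0(a)$ is also affine. The two are proportional for
$a\ge\one$, since they give the same odds, and hence they are proportional
everywhere. We may therefore take $W=W_0$.

Let $\bar p(a,b)=\E\sum\pi_h^a\pi_{h'}^b$, with the sum over distinct $h,h'\in\cH$.
By \eqref{eq:camp} and \eqref{eq:beta},
\[
p(a,b)-\bar p(a,b)=W_0(a)\,W_0(b)\,\varepsilon(a+b)
\]
for some function $\varepsilon$. The left side is the probability of the partition
together with the event that its two species are not both shared. It vanishes at
$a=b=\one$, so $\varepsilon(2,2)=0$.

Taking $a=(1,2)$ and $b=(1,0)$ now gives
$\E[(1-\omega_1)\sum_h\pi_{1,h}\pi_{2,h}^2]=0$. Hence $\omega_1=1$ on $\{M\ge1\}$.
The left side then also vanishes at $a=(1,1)$, $b=(1,0)$, so $\varepsilon(2,1)=0$.
Finally, taking $a=(2,0)$ and $b=(0,1)$ gives
$\E[\ind\{M=0\}\sum_h\pi_{1,h}^2]=0$. Thus every atom of $P_1$ is almost surely
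shared. By symmetry, the same holds for $P_2$.
\end{proof}

\end{document}
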